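\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof. }}
\newcommand{\HH}{{\cal H}}

\begin{document}

\title{The chromatic number of triangle-free graphs\\ without 5-holes or long even holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hole is a chordless cycle on at least four vertices. Wu, Xu and Xu conjectured that a graph of girth $2\ell$ with no longer even hole is 3-colorable. For $\ell=2$ this concerns the triangle-free graphs with no even hole of length at least 6. Lagoutte bounded their chromatic number by a large constant, starting with the case in which 5-holes are excluded too. We show that the exact bound in that case is 3, and that odd girth $g\ge 7$ forces circular chromatic number less than $2+2/(g-4)$. When 5-holes are allowed, we prove 3-colorability unless the graph contains wheels of two specific kinds; for such graphs the conjecture remains open. Both results follow from a structural theorem for the whole class, which we prove by studying the jumps over a shortest odd hole.
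\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The notation $u\sim v$ means that $u$ and $v$ are adjacent. For $S\subseteq V(G)$, let $N(S)$ consist of the vertices outside $S$ with a neighbor in $S$, and let $N[S]=S\cup N(S)$. We often identify an induced subgraph with its vertex set. Two disjoint sets are {\em complete} (resp. {\em anticomplete}) to each other if all (resp. none) of the possible edges between them are present. The length of a path or cycle $P$ is $|P|$, and the interior of a path $P$ is $P^*$.

A {\em hole} is a chordless cycle on at least four vertices, and a $k$-{\em hole} has length $k$. The {\em odd girth} of a non-bipartite graph is the length of its shortest odd cycle. The {\em circular chromatic number} $\chi_c(G)$ is the least $r$ for which $V(G)$ can be mapped to a circle of circumference $r$ with adjacent vertices at distance at least 1. Cutting the circle into arcs shows that $\chi(G)\le\lceil\chi_c(G)\rceil$.

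Graphs of girth $2\ell+1$ with no longer odd hole are 3-colorable. This was proved by Chudnovsky and Seymour \cite{CS1} for $\ell=2$, by Wu, Xu and Xu \cite{WXX2} for $\ell=3$, by Wang and Wu \cite{WW1} for $\ell=4$, and by Chen \cite{C1} for $\ell\ge5$. The even counterpart is due to Wu, Xu and Xu.

\begin{conjecture}\label{conj}{\em (see \cite{C2})}
For $\ell\ge 2$, every graph of girth $2\ell$ with no even hole of length greater than $2\ell$ is $3$-colorable.
\end{conjecture}

Chen \cite{C2} confirmed it for $\ell\ge5$, and Wang and Wu \cite{WW2} for $\ell=4$. Both proofs find a vertex of degree 2 or a small clique cutset. As Chen points out, this cannot work for $\ell=2$, where all complete bipartite graphs are allowed.

Let $\HH$ be the family of triangle-free graphs with no even hole of length at least 6. The case $\ell=2$ of Conjecture~\ref{conj} asks whether the graphs in $\HH$ are 3-colorable. This is known for those with no even hole at all (see \cite{CS2}, and \cite{CCKV} for their structure), and for those whose holes all have length 4 or 5 \cite{RS}. In general, there is the following result, which also follows from a theorem of Scott and Seymour \cite{SS}.

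\begin{theorem}\label{lag}{\em (\cite{L})}
The graphs in $\HH$ have bounded chromatic number.
\end{theorem}

Lagoutte first proves this for the graphs with no 5-hole and then deduces the general case. Her constant is very large already in the first step. We determine the optimal constant for that step.

\begin{theorem}\label{main1}
Every graph in $\HH$ with no $5$-hole is $3$-colorable. More precisely, if $G\in\HH$ has odd girth $g\ge7$, then $\chi_c(G)<2+\frac{2}{g-4}$.
\end{theorem}

The second bound is close to optimal, since the cycle of length $g$ has circular chromatic number $2+\frac{2}{g-1}$.

Let $Q$ be a hole of $G\in\HH$, and let $z\notin Q$ have at least two neighbors on $Q$. These neighbors cut $Q$ into paths, called the {\em $z$-sectors}. Each sector forms a hole with $z$, which we call a {\em sector hole}. Hence every sector has length 2 or odd length at least 3. If there are at least three sectors, then $(Q,z)$ is a {\em wheel}.

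\begin{theorem}\label{main2}
Let $G\in\HH$. Then $\chi_c(G)<3$, and so $G$ is $3$-colorable, under either of the following conditions:
\begin{itemize}
\item[$(a)$] no wheel of $G$ has all its sectors of length congruent to $3$ modulo $6$;
\item[$(b)$] no wheel of $G$ has two sectors of length $3$.
\end{itemize}
\end{theorem}

Condition $(a)$ holds if $G$ has no hole of length divisible by 3. So Theorem~\ref{main2} extends the result of \cite{RS}. It also answers, within $\HH$, the question whether triangle-free graphs with no hole of length divisible by 3 are 3-colorable (see \cite{WXX1}). We do not prove the whole case $\ell=2$ of Conjecture~\ref{conj}: graphs that violate both $(a)$ and $(b)$ are not covered.

Both theorems come from one structural statement. An odd hole is {\em prime} if no vertex has more than one odd sector on it, and {\em composite} otherwise. On an odd hole the number of odd $z$-sectors is odd, so a composite hole has a vertex with at least three of them. In particular, 5-holes are prime.

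A {\em weighting} $w$ assigns a real number $w(u,v)=-w(v,u)$ to each ordered pair of adjacent vertices. For a walk $W$, let $w(W)$ be the sum of the weights along $W$. We call $w$ {\em flat} if $w(Q)=0$ for every 4-hole $Q$. A {\em winding} is a flat weighting with $|w(Q)|=1$ for every prime hole $Q$.

\begin{theorem}\label{struct}
Every graph in $\HH$ has a winding.
\end{theorem}

The plan of the proof is that of \cite{CS1,WXX2}: take a shortest odd hole, use parity to confine the jumps over it to a small part of the hole, and cut the graph there. With 4-holes present we do not combine colorings across the resulting cutsets. We combine windings instead, and color only at the end. Prescribing edge sums on holes is in the spirit of Truemper's theorem \cite{T} and of Gerards' orientation theorem \cite{G}, although we use neither.

To {\em switch} $w$ by a function $p:V(G)\to\mathbb R$ is to replace $w(u,v)$ by $w(u,v)+p(v)-p(u)$. This preserves the weights of closed walks, and it can give any prescribed values to the edges of a forest. The next lemma is a form of Minty's theorem \cite{M} (see also \cite{GTZ}).

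\begin{lemma}\label{minty}
Let $\alpha>1$, and let $w$ be a weighting of $G$. Suppose that for every cycle $Z$, $w(Z)$ is an integer with the parity of $|Z|$, and $\alpha|w(Z)|\le|Z|$. Then $\chi_c(G)\le 2\alpha/(\alpha-1)$.
\end{lemma}
\pf Switch $w$ so that it is $\pm1$ on a maximal spanning forest. By the parity condition, every edge now has an odd integer weight. Give each arc $(u,v)$ the length $1/\alpha-w(u,v)$. No directed cycle has negative length, so there is a function $p$ with $p(v)-p(u)\le 1/\alpha-w(u,v)$ for all arcs. Thus, whenever $u\sim v$, the number $p(v)-p(u)$ is within $1/\alpha$ of an odd integer. So $p$ maps adjacent vertices to points of $\mathbb R/2\mathbb Z$ at distance at least $1-1/\alpha$. \qed

If $Q_1,\ldots,Q_m$ are the sector holes of a vertex on a hole $Q$, oriented along $Q$, then
\begin{equation}\label{eq-sector}
w(Q)=\sum_{j=1}^m w(Q_j) \quad\mbox{and}\quad |Q|=\sum_{j=1}^m(|Q_j|-2).
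\end{equation}
If a chord splits a cycle $Z$ into cycles $Z_1$ and $Z_2$, then
\begin{equation}\label{eq-chord}
w(Z)=w(Z_1)+w(Z_2) \quad\mbox{and}\quad |Z|-2=(|Z_1|-2)+(|Z_2|-2).
\end{equation}

\noindent{\bf Proof of Theorems~\ref{main1} and \ref{main2} from Theorem~\ref{struct}.} Let $w$ be a winding of $G$. For a composite hole we always apply (\ref{eq-sector}) to a vertex with at least three odd sectors; then $m\ge3$ and each $Q_j$ is shorter than $Q$. By induction on the length, (\ref{eq-sector}) and (\ref{eq-chord}) show that $w(Z)$ is an integer with the parity of $|Z|$ for every cycle $Z$.

Suppose that $G$ has odd girth $g\ge7$. We claim that $(g-3)|w(Q)|\le|Q|-3$ for every hole $Q$. This is clear for 4-holes and prime holes. For a composite hole, induction gives
$$(g-3)|w(Q)|\le\sum_{j=1}^m(|Q_j|-3)=|Q|-m\le|Q|-3.$$
By (\ref{eq-chord}), every cycle $Z$ satisfies $(g-3)|w(Z)|\le|Z|-2$. As $G$ is finite, Lemma~\ref{minty} applies with some $\alpha>g-3$. Hence $\chi_c(G)<2+\frac2{g-4}<3$. This proves Theorem~\ref{main1}.

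For Theorem~\ref{main2}, put $\sigma(Q)=|Q|-3|w(Q)|$, which is an even integer. A 5-hole has $\sigma=2$, while 4-holes and the other prime holes have $\sigma\ge4$. For a composite hole, (\ref{eq-sector}) gives
\begin{equation}\label{eq-slack}
\sigma(Q)\ge\sum_{j=1}^m(\sigma(Q_j)-2).
\end{equation}
We show that $\sigma(Q)\ge2$ for all holes.

Assume $(a)$, and suppose that $Q$ is a shortest hole with $\sigma(Q)\le0$. Then $Q$ is composite, and $\sigma(Q_j)=2$ for all $j$ by (\ref{eq-slack}). So each $Q_j$ is odd, and its sector has length $|Q_j|-2=3|w(Q_j)|$. This is an odd multiple of 3, contrary to $(a)$.

Assume $(b)$. For each composite hole $Q$, at least two of the $Q_j$ have length at least 7. By induction, (\ref{eq-slack}) gives $\sigma(Q)\ge4$ for all composite holes.

In both cases, (\ref{eq-chord}) yields $3|w(Z)|\le|Z|-2$ for every cycle $Z$. So Lemma~\ref{minty} applies with some $\alpha>3$, and $\chi_c(G)<3$. \qed

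Section 2 shows how prime holes can be rerouted without changing their weight. Section 3 describes the neighborhood of a shortest odd hole and the jumps over it. Section 4 contains the proof of Theorem~\ref{struct}.

\section{Prime holes}

From now on $G\in\HH$. Since $G$ has no triangle, its cycles of length 4 and 5 are holes, and each of its 6-cycles has a chord joining two opposite vertices. A prime hole of $G$ is also prime in every induced subgraph that contains it.

If $Q$ is prime and $z\notin Q$ has at least two neighbors on $Q$, then $z$ has exactly one odd sector. We write $Q^z$ for the corresponding sector hole.

\begin{lemma}\label{move}
The hole $Q^z$ is prime, and $w(Q^z)=w(Q)$ for every flat weighting $w$.
\end{lemma}
\pf The equality follows from (\ref{eq-sector}). Let $P$ be the odd $z$-sector, with ends $x$ and $y$, and suppose that a vertex $v$ has at least three odd sectors on $Q^z$. A vertex of $Q-P$ can only be adjacent to $x$, $y$ and $z$ in $Q^z$, and not to all three. So $v\notin Q$.

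Every $v$-sector of $Q^z$ that lies in $P$ is a $v$-sector of $Q$. As $Q$ is prime, at most one of these is odd. Therefore $v\sim z$, both $v$-sectors with end $z$ are odd, and a third odd sector $P'$ lies in $P$. Let $p$ be the neighbor of $v$ on $P$ closest to $x$. The subpath of $P$ from $x$ to $p$ has length at least 2, and $v\not\sim x$. So the $v$-sector of $Q$ containing this subpath has length at least 3. It is odd and differs from $P'$, a contradiction. \qed

\begin{lemma}\label{edge}
Let $Q$ be an odd hole, and let $x,y\notin Q$ be adjacent vertices, each with a neighbor on $Q$. Then $Q$ has an edge $ab$ with $x\sim a$ and $y\sim b$.
\end{lemma}
\pf Suppose not. Note that $x$ and $y$ have no common neighbor. Call a subpath of $Q$ a {\em gap} if one end is adjacent to $x$, the other is adjacent to $y$, and its interior is anticomplete to $\{x,y\}$. The ends of a gap are nonadjacent, so it forms a hole of length at least 5 with $x$ and $y$. Hence every gap is even.

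Deleting the interiors of the gaps leaves an even number of paths. We call them $x$-blocks and $y$-blocks, according to whose neighbors they contain, and the two kinds alternate around $Q$. If $x$ and $y$ each have just one neighbor on $Q$, then $Q$ consists of two gaps and is even. So assume that $x$ has at least two. Each $y$-block and the two gaps beside it form an $x$-sector of length at least 4, which must be odd. Thus each $y$-block has odd length. In particular $y$ has at least two neighbors on $Q$, and so each $x$-block has odd length too. Again $Q$ is even, a contradiction. \qed

\begin{lemma}\label{close}
Let $P$ be a subpath of a prime hole $Q$ with nonadjacent ends $s$ and $s'$. Let $ab$ be an edge with $s\sim a$ and $s'\sim b$, such that $\{a,b\}$ is disjoint from and anticomplete to $P^*$. Then $P\cup\{a,b\}$ is a prime hole, and it has the same weight as $Q$ under every flat weighting.
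\end{lemma}
\pf As $s\not\sim s'$, Lemma~\ref{edge} shows that one of $a$ and $b$, say $a$, lies on $Q$ or has at least two neighbors on $Q$. Suppose that $a\notin Q$. Since $a$ has no neighbor in $P-s$, some $a$-sector properly contains $P$, and this sector is odd. By Lemma~\ref{move} we may replace $Q$ by $Q^a$, and so assume that $a\in Q$.

If $b\in Q$, then $Q=P\cup\{a,b\}$. Otherwise $P\cup\{a\}$ is a $b$-sector of length at least 3. Then $Q^b=P\cup\{a,b\}$, and Lemma~\ref{move} applies again. \qed

\begin{lemma}\label{reroute}
Let $D$ and $R$ be disjoint anticomplete subsets of $V(G)$, and let $S=N(D)$. Suppose that for all distinct nonadjacent $s,s'\in S$, either $s$ and $s'$ have a common neighbor in $R$, or $G[R]$ has an edge $ab$ with $s\sim a$ and $s'\sim b$. Let $w$ be a flat weighting of $G$ such that $|w(Q)|=1$ for every prime hole $Q$ contained in $G-D$ or in $G[D\cup S\cup R]$. Then $w$ is a winding.
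\end{lemma}
\pf Otherwise, choose a prime hole $Q$ with $|w(Q)|\ne1$ and with as few vertices in $D$ as possible. It meets $D$ and is not contained in $D\cup S\cup R$. So it has a subpath $P$ with $P^*\subseteq D$ whose ends $s,s'\in S$ are distinct and nonadjacent.

Suppose that $c\in R$ is adjacent to both $s$ and $s'$. Then $c\notin Q$, since otherwise $Q=P\cup\{c\}$. Thus $P$ is a $c$-sector. If $P$ is odd, then $Q^c$ lies in $D\cup S\cup R$. If $P$ has length 2, then $Q^c$ has fewer vertices in $D$ than $Q$. By Lemma~\ref{move}, both are impossible.

So there is an edge $ab$ as in the statement. Lemma~\ref{close} gives a prime hole in $D\cup S\cup R$ with weight $w(Q)$, a contradiction. \qed

A {\em biclique cutset} is a set $K$ such that $G-K$ is disconnected and $G[K]$ is complete bipartite with both sides nonempty.

\begin{lemma}\label{biclique}
If $G$ has a biclique cutset and every proper induced subgraph of $G$ has a winding, then $G$ has a winding.
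\end{lemma}
\pf Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are proper induced subgraphs that meet in the cutset $K$. Take a winding of each. Every cycle of $G[K]$ splits along chords into 4-holes, so it has weight 0 in both. After switching, the two windings agree on $G[K]$, and they define a weighting $w$ of $G$.

Let $Q$ be a hole contained in neither $G_1$ nor $G_2$. Then $Q\cap K$ is disconnected, so it consists of at least two vertices from one side of $K$. Let $z$ be a vertex of the other side. Every sector hole of $z$ on $Q$ lies in $G_1$ or $G_2$. If $Q$ is a 4-hole, then $w(Q)=0$ by (\ref{eq-sector}), and so $w$ is flat. If $Q$ is prime, then $|w(Q)|=|w(Q^z)|=1$ by Lemma~\ref{move}. \qed

\section{Jumps}

Throughout this section $C=c_0c_1\cdots c_{n-1}c_0$ is a shortest odd hole of $G$, and subscripts are read modulo $n$. Let $M_i$ be the set of vertices outside $C$ whose only neighbor on $C$ is $c_i$. Let $T_i$ be the set of common neighbors of $c_{i-1}$ and $c_{i+1}$, so that $c_i\in T_i$. A vertex outside $C$ with at least two neighbors on $C$ has an odd sector, whose length must be $n-2$. Hence $C$ is prime, and the sets $M_i$ and $T_i$ partition $N[C]$.

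\begin{lemma}\label{types}
Every edge of $G[N[C]]$ joins, for some $i$, either $M_i$ to $M_{i+1}$, or $T_i$ to $T_{i+1}$, or $M_i$ to $T_{i-2}\cup T_i\cup T_{i+2}$.
\end{lemma}
\pf This is clear for edges with an end on $C$. For the other edges, Lemma~\ref{edge} leaves only one further possibility, namely an edge $tt'$ with $t\in T_i$ and $t'\in T_{i+3}$. Then $tt'c_{i+4}\cdots c_{i-1}t$ is a cycle of odd length $n-2$, a contradiction. \qed

\begin{lemma}\label{unique}
Let $H$ be an induced subgraph of $G$ with $V(C)\subseteq V(H)\subseteq N[C]$. Two flat weightings of $H$ that give $C$ the same weight differ by a switching.
\end{lemma}
\pf Let $w$ be their difference. Since $w(C)=0$, we can switch so that $w$ vanishes on the edges of $C$, and on one edge from each vertex of $H-C$ to $C$. A second edge from such a vertex to $C$ lies in a 4-hole whose other edges have weight 0, so it has weight 0. By Lemma~\ref{edge}, the same argument now applies to each edge of $H-C$. \qed

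\begin{lemma}\label{dominating}
If $V(G)=N[C]$, then $G$ has a winding.
\end{lemma}
\pf Call the vertices of $M_i$ {\em $M$-vertices} and those of $T_i$ {\em $T$-vertices}, and give all of them {\em position} $i$. For an edge $uv$, let $\delta(u,v)\in\{0,\pm1,\pm2\}$ be congruent modulo $n$ to the position of $v$ minus that of $u$. This is well defined by Lemma~\ref{types}, and it is even exactly when $uv$ joins an $M$-vertex to a $T$-vertex. A closed walk $W$ has an even number of such edges. So $\delta(W)$ is a multiple of $n$ with the parity of $|W|$. A 4-hole has $|\delta|\le8<2n$, and therefore $\delta$ is flat.

We show that $\delta/n$ is a winding. Suppose that some prime hole $Q$ has $\delta(Q)=mn$ with $m\ge3$. Traverse $Q$ periodically as $(v_k)_{k\in\mathbb Z}$. Choose integers $p_k$, congruent to the positions of the $v_k$, such that $p_{k+1}-p_k=\delta(v_k,v_{k+1})$. Put $I_k=\{p_k\}$ if $v_k$ is an $M$-vertex, and $I_k=\{p_k-1,p_k+1\}$ if it is a $T$-vertex. For every $j\in I_k$ we have
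\begin{equation}\label{eq-lift}
v_k\sim c_j\quad\mbox{and}\quad j=p_k+\delta(v_k,c_j).
\end{equation}

By Lemma~\ref{types}, some element of $I_k$ and some element of $I_{k+1}$ differ by 1. Also $p_k\to\pm\infty$ as $k\to\pm\infty$. Hence $J=\bigcup_k I_k$ contains at least one of any two consecutive integers. So $J$ meets at least $mn/2>n$ residue classes modulo $mn$. It follows that there are $j\in I_k$ and $j'\in I_l$ that are congruent modulo $n$ but not modulo $mn$. Let $c=c_j=c_{j'}$.

Both $v_k$ and $v_l$ are neighbors of $c$. We claim that $Q$ has a subpath $P$ from $v_k$ to $v_l$ with $\delta(P)=\delta(v_k,c)+\delta(c,v_l)$. This is immediate if $v_k=v_l$ or $c\in Q$. Otherwise $c$ has only one odd sector on $Q$. Then we take $P$ to be a union of $c$-sectors of length 2, and use that $\delta$ is flat. Now $p_l-p_k\equiv\delta(P)\pmod{mn}$, and (\ref{eq-lift}) gives $j\equiv j'\pmod{mn}$, a contradiction. \qed

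A {\em jump} over $C$ is an induced path whose ends are nonadjacent vertices of $N(C)$ and whose interior is disjoint from $N[C]$. If $D$ is a component of $G-N[C]$, then any two nonadjacent vertices of $N(D)$ are the ends of a jump through $D$.

\begin{lemma}\label{jump}
Let $D$ be a component of $G-N[C]$, and let $S=N(D)$.
\begin{itemize}
\item[$(a)$] Let $s,s'\in S$ be distinct and nonadjacent, with no common neighbor on $C$. Then, up to exchanging $s$ and $s'$, there is an $i$ with $s\in M_i$ and $s'\in M_{i-1}\cup M_{i+1}\cup T_i$. In particular, $C$ has an edge $ab$ with $s\sim a$ and $s'\sim b$.
\item[$(b)$] For every $i$, $S\cap T_i$ is complete to $S\cap T_{i+1}$.
\item[$(c)$] For some $i$, the set $S$ meets no $M_j$ other than $M_i$ and $M_{i+1}$.
\end{itemize}
\end{lemma}
\pf Let $s$ and $s'$ be as in $(a)$, and take a jump between them through $D$. Every induced $ss'$-path with interior in $C$ has length at least 3, so it forms a hole of length at least 5 with the jump. This hole is odd. Hence all these paths have the same parity. In each case that $(a)$ excludes, we find two of them with different parities.

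If $s\in M_i$ and $s'\in M_j$, where $c_i$ and $c_j$ are distinct and nonadjacent, use the two arcs of $C$ between $c_i$ and $c_j$. If $s\in M_i$ and $s'\in T_j$ with $j\ne i$, then $c_i$ is an internal vertex of the odd $s'$-sector; use the two parts of this sector.

Finally let $s\in T_i$ and $s'\in T_j$, so that $j\notin\{i,i\pm2\}$. If $j=i\pm1$, say $j=i+1$, use the paths $sc_{i+1}c_{i+2}s'$ and $sc_{i-1}c_{i-2}\cdots c_{i+2}s'$, of lengths 3 and $n-1$. Otherwise use the arcs $c_{i+1}\cdots c_{j-1}$ and $c_{j+1}\cdots c_{i-1}$, whose lengths add up to $n-4$. This proves $(a)$.

Statement $(b)$ is a special case of $(a)$. By $(a)$ and Lemma~\ref{types}, if $S$ meets both $M_i$ and $M_j$, then $c_i$ and $c_j$ are equal or adjacent. As $n\ge5$, this gives $(c)$. \qed

\section{Proof of Theorem~\ref{struct}}

Let $G\in\HH$ be a graph with no winding and with as few vertices as possible. Then $G$ is not bipartite, since otherwise the zero weighting is a winding. By Lemma~\ref{biclique}, $G$ has no biclique cutset. By Lemma~\ref{dominating}, $N[C]\ne V(G)$ for every shortest odd hole $C$.

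Let $C$ be a shortest odd hole and $D$ a component of $G-N[C]$. Two nonadjacent vertices of $N(D)$ form a {\em bad pair} for $(C,D)$ if they have a common neighbor in $D$ and a common neighbor outside $N[D]$, but no common neighbor on $C$.

\begin{claim}\label{bad}
Every such $(C,D)$ has a bad pair.
\end{claim}
\pf Let $S=N(D)$, $G_1=G-D$ and $G_2=G[D\cup S\cup C]$. We first show that $G_2\ne G$.

Suppose that $G_2=G$, so that $N(C)=S$. By Lemma~\ref{jump}, each $T_i$ is complete to $T_{i+1}$, and we may assume that $M_i$ is empty for $i\notin\{0,1\}$. For these $i$ we have $N(c_i)=T_{i-1}\cup T_{i+1}$. If one of these sets $T_i$ contains a vertex $t\ne c_i$, then $N(c_i)\cup\{t\}$ is a biclique cutset separating $c_i$ from $D$. Otherwise $T_0\cup T_1$ is a biclique cutset separating $\{c_2,\ldots,c_{n-1}\}$ from $D$. Both are impossible.

Thus $G_1$ and $G_2$ have windings. Negating one of them if necessary, we may assume that they give $C$ the same weight. By Lemma~\ref{unique}, after switching they agree on $G[S\cup C]$. So they define a weighting $w$ of $G$.

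Suppose that there is no bad pair. A 4-hole contained in neither $G_1$ nor $G_2$ has the form $sds'd's$, with $d\in D$, $s,s'\in S$ and $d'\notin V(G_2)$. Since $s$ and $s'$ are not a bad pair, they have a common neighbor $c$ on $C$. The weight of this hole is the sum of the weights of $sds'cs$ and $scs'd's$, which lie in $G_2$ and $G_1$ respectively. Hence $w$ is flat. By Lemma~\ref{jump}$(a)$, we can apply Lemma~\ref{reroute} with $R=V(C)$. So $w$ is a winding of $G$, a contradiction. \qed

\begin{claim}\label{single}
There are a vertex $d$ and an edge $ab$ such that $a,b\notin N[d]$ and $N(d)\subseteq N(a)\cup N(b)$.
\end{claim}
\pf Choose $(C,D)$ with $|D|$ minimum, and let $S=N(D)$. Let $s,s'$ be a bad pair, with common neighbors $d\in D$ and $d'\notin N[D]$. By Lemma~\ref{jump} and symmetry, we may assume that $s\in M_0$ and $S\cap M_{-1}=\emptyset$. Then $s'\in M_1\cup T_0$. Put $a=c_0$ and $b=c_1$. Lemma~\ref{jump}$(a)$ gives
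\begin{equation}\label{eq-window}
S\setminus N(s)\subseteq N(a)\cup N(b).
\end{equation}

The cycle $C'=asd's'ba$ is a 5-hole, and hence a shortest odd hole. By (\ref{eq-window}), $S\subseteq N[C']$. So every component of $D-N[C']$ is a component of $G-N[C']$. Such a component does not contain $d$, and the minimality of $|D|$ therefore gives $D\subseteq N[C']$. As $D$ is anticomplete to $\{a,b,d'\}$, every vertex of $D$ is adjacent to $s$ or $s'$.

If $D$ has an edge $ef$, then we may assume that $e\sim s$ and $f\sim s'$, and $sefs'bas$ is a 6-hole. Hence $D=\{d\}$. Now $S=N(d)$ is a stable set containing $s$, and the claim follows from (\ref{eq-window}). \qed

Fix $d$, $a$ and $b$ as in Claim~\ref{single}. The stable set $N(d)$ is the disjoint union of $A=N(d)\cap N(a)$ and $B=N(d)\cap N(b)$. Let $w$ be a winding of $G-d$.

A {\em link} is a triple $(x,e,y)$ in which $x\in A$, $y\in B$, and $e\ne d$ is a common neighbor of $x$ and $y$. For every link, $axeyba$ is a 5-hole of $G-d$. Its weight, which is $1$ or $-1$, is the {\em sign} of the link.

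\begin{claim}\label{share}
Two links $(x,e,y)$ and $(x',e',y')$ have the same sign if $x=x'$, $e=e'$ or $y=y'$.
\end{claim}
\pf Suppose that $e=e'$, or that both $x=x'$ and $y=y'$. Then the two 5-holes differ by at most two 4-holes, so their weights are equal.

By symmetry, it remains to consider $x=x'$, $e\ne e'$ and $y\ne y'$. The 6-cycle $xeyby'e'x$ has a chord, and $x\not\sim b$. So we may assume that $e\sim y'$. Then $(x,e,y')$ is a link, and by the first case it has the sign of both given links. \qed

\begin{claim}\label{signs}
There are two links with different signs.
\end{claim}
\pf Suppose that for some $\varepsilon\in\{1,-1\}$ all links have sign $\varepsilon$. Extend $w$ to $G$ by requiring
$$w(a,x)+w(x,d)=0\ \ (x\in A),\qquad w(d,y)+w(y,b)+w(b,a)=\varepsilon\ \ (y\in B).$$
For $x,x'\in A$, the paths $xdx'$ and $xax'$ have the same weight. The same holds for $ydy'$ and $yby'$ when $y,y'\in B$. For every link $(x,e,y)$, the paths $xdy$ and $xey$ have the same weight. It follows that every 4-hole through $d$ has weight 0, so $w$ is flat.

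The odd holes of $G[N[d]\cup\{a,b\}]$ are the cycles $axdyba$ with $x\in A$ and $y\in B$, and they have weight $\varepsilon$. By Lemma~\ref{reroute} with $D=\{d\}$ and $R=\{a,b\}$, $w$ is a winding of $G$, a contradiction. \qed

Let $(x,e,y)$ and $(x',e',y')$ be links with different signs. By Claim~\ref{share}, $x\ne x'$ and $y\ne y'$. Moreover, $d$ is the only common neighbor of $x$ and $y'$, since any other would give a link with the sign of both. Likewise, $d$ is the only common neighbor of $x'$ and $y$.

The vertex $e$ is not in $N[\{a,b,d\}]$. Let $E$ be the component of $G-N[\{a,b,d\}]$ that contains $e$. Then $x,y\in N(E)$. Since $N(d)\subseteq N(a)\cup N(b)$, every vertex of $N(E)$ is adjacent to $a$ or $b$.

\begin{claim}\label{far}
Neither $x'$ nor $y'$ has a neighbor in $E$.
\end{claim}
\pf Suppose that $y'$ has one. Then there is an induced $xy'$-path $P$ with $P^*\subseteq E$, and $|P|\ge3$. The holes $P\cup\{d\}$ and $P\cup\{a,b\}$ have lengths $|P|+2$ and $|P|+3$. One of these lengths is even and at least 6, a contradiction. The argument for $x'$ is symmetric. \qed

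\begin{claim}\label{complete}
Let $p\in N(E)\setminus N(d)$. If $p\sim a$, then $p$ is complete to $B\cap N(E)$. If $p\sim b$, then $p$ is complete to $A\cap N(E)$.
\end{claim}
\pf By symmetry, assume that $p\sim a$. Suppose that $p\not\sim z$ for some $z\in B\cap N(E)$, and let $P$ be an induced $pz$-path with $P^*\subseteq E$. The paths $pabz$ and $pax'dz$ are induced. Their interiors are anticomplete to $E$ by Claim~\ref{far}. With $P$ they form holes of lengths $|P|+3$ and $|P|+4$. As $|P|\ge2$, one of these lengths is even and at least 6, a contradiction. \qed

Consider the 5-hole $C''=ax'dy'ba$. By Claim~\ref{far}, $E$ is a component of $G-N[C'']$. By Claim~\ref{bad}, there is a bad pair $p,q$ for $(C'',E)$. Let $f\in E$ be a common neighbor of $p$ and $q$.

These two vertices have no common neighbor on $C''$. So we may assume that $p\sim a$ and $q\sim b$, and at most one of them is adjacent to $d$. If exactly one is, then Claim~\ref{complete} gives $p\sim q$, which is false. Hence neither is adjacent to $d$, and Claim~\ref{complete} gives $p\sim y$ and $q\sim x$.

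Now $fpydxqf$ is a 6-cycle. We have $f\not\sim d$ because $f\in E$. Also $p\not\sim x$, since both are adjacent to $a$, and $q\not\sim y$, since both are adjacent to $b$. So this cycle is a 6-hole. This contradiction completes the proof of Theorem~\ref{struct}. \qed

\noindent{\bf Remark.} The number 3 in the bound $\chi_c(G)<3$ of Theorem~\ref{main2} cannot be lowered. The circular clique with parameters $3k-1$ and $k$ has circular chromatic number $3-1/k$. It has no triangle, no 6-hole and no induced $K_1+2K_2$ (see \cite{BG}), and hence no hole of length at least 8. So it belongs to $\HH$ and satisfies $(a)$.

Theorem~\ref{struct} holds for every graph in $\HH$. Conditions $(a)$ and $(b)$ are needed only because we take an arbitrary winding. For example, the wheel with three sectors of length 3 has a winding that gives its 9-hole weight 3, and another that gives it weight 1. By the proof of Theorem~\ref{main2}, the case $\ell=2$ of Conjecture~\ref{conj} would follow if every graph in $\HH$ had a winding with weight $\pm1$ on all its odd holes. We do not know whether the signs of the prime holes can always be chosen in this way.

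\begin{thebibliography}{99}
\small

\bibitem{BG} M. Bodirsky and S. Guzm\'an-Pro, The generic circular triangle-free graph, arXiv:2404.12082.

\bibitem{C1} R. Chen, Graphs with girth $2\ell+1$ and without longer odd holes are 3-colorable, arXiv:2301.00112.

\bibitem{C2} R. Chen, Graphs with girth $2\ell$ and without longer even holes are 3-colorable, arXiv:2509.01137.

\bibitem{CS1} M. Chudnovsky and P. Seymour, Proof of a conjecture of Plummer and Zha, J. Graph Theory 103 (2023) 437--450.

\bibitem{CS2} M. Chudnovsky and P. Seymour, Even-hole-free graphs still have bisimplicial vertices, J. Combin. Theory Ser. B 161 (2023) 331--381.

\bibitem{CCKV} M. Conforti, G. Cornu\'ejols, A. Kapoor and K. Vu\v{s}kovi\'c, Triangle-free graphs that are signable without even holes, J. Graph Theory 34 (2000) 204--220.

\bibitem{G} A. M. H. Gerards, An orientation theorem for graphs, J. Combin. Theory Ser. B 62 (1994) 199--212.

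\bibitem{GTZ} L. A. Goddyn, M. Tarsi and C.-Q. Zhang, On $(k,d)$-colorings and fractional nowhere-zero flows, J. Graph Theory 28 (1998) 155--161.

\bibitem{L} A. Lagoutte, Coloring graphs with no even hole $\ge6$: the triangle-free case, Electron. J. Combin. 24(3) (2017) \#P3.8.

\bibitem{M} G. J. Minty, A theorem on $n$-coloring the points of a linear graph, Amer. Math. Monthly 69 (1962) 623--624.

\bibitem{RS} B. Randerath and I. Schiermeyer, Colouring graphs with prescribed induced cycle lengths, Discuss. Math. Graph Theory 21 (2001) 267--281.

\bibitem{SS} A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. IV. Consecutive holes, J. Combin. Theory Ser. B 132 (2018) 180--235.

\bibitem{T} K. Truemper, Alpha-balanced graphs and matrices and GF(3)-representability of matroids, J. Combin. Theory Ser. B 32 (1982) 112--139.

\bibitem{WW1} Y. Wang and R. Wu, Graphs with girth 9 and without longer odd holes are 3-colorable, arXiv:2307.01460.

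\bibitem{WW2} Y. Wang and R. Wu, Graphs with girth 8 and without longer even holes are 3-colorable, arXiv:2605.27943.

\bibitem{WXX1} D. Wu, B. Xu and Y. Xu, On coloring of graphs of girth $2l+1$ without longer odd holes, arXiv:2204.06284.

\bibitem{WXX2} D. Wu, B. Xu and Y. Xu, The chromatic number of heptagraphs, arXiv:2206.01400.

\end{thebibliography}

\end{document}
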